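# All leaf topologies in a single smooth minimal foliation of a closed 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez and Brum constructed a minimal lamination with Cantor transversal whose generic leaf is a Cantor tree and which contains every surface compatible with that generic leaf. We obtain the same conclusion for a $C^\infty$ codimension-one foliation of $\Sigma_2\times S^1$. We prove the analogous result for three other generic leaves. In particular, one smooth minimal foliation of a closed 3-manifold has every noncompact surface, orientable or not, as a leaf. Countable families can be realized real-analytically, and countability is then necessary if the generic leaf is a plane or a Cantor tree.

## 1. Introduction

An *open surface* is a connected noncompact surface without boundary. It satisfies *condition $(\ast)$* if its isolated ends are nonplanar. The *Cantor tree* is the sphere minus a Cantor set. We write $\Sigma_g$ for the closed orientable surface of genus $g$.

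A compact surface lamination is *minimal* if all its leaves are dense. The leaves in some residual saturated set are then homeomorphic to a single surface, the *generic leaf* [CC2]. For minimal laminations by orientable hyperbolic surfaces, Alvarez and Brum [AB] showed that the generic leaf restricts the other leaves as in the table below. The last column refers to our theorems.

| Generic leaf | Allowed leaves (open and orientable) | Base $M$ |
|---|---|---|
| Cantor tree | those satisfying $(\ast)$ | $\Sigma_2$ |
| Plane | all | $\Sigma_3$ |
| Cantor tree with handles | those with no planar end | $\Sigma_3$ |
| Loch Ness monster | those with no planar end | $\Sigma_4$ |

The only other noncompact generic leaf is the Jacob ladder. It allows just two surfaces, and Blanc [Bl] realized both in one foliation.

### Previous results

*Laminations with Cantor transversal.* The main theorem of [AB] realizes the whole first row in one minimal lamination. The second row is due to Alvarez, Brum, Martínez and Potrie [ABMP]. The last two rows follow by adding handles [AB]. These spaces are not manifolds.

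*Foliations of closed 3-manifolds.* Cantwell and Conlon [CC1] realized each open surface as a leaf of a smooth, non-minimal foliation. For minimal foliations, the best results I know are those of Gusmão and Meniño Cotón. They realize any **countable** family of allowed surfaces in each row. Their foliations are transversely $C^\infty$ in the first and third rows [GM2], but only bi-Lipschitz in the second and fourth [GM1, GM2]. The examples of [GM1] exist on many Seifert manifolds but are not $C^2$-smoothable. That paper conjectures that $C^1$ is attainable and leaves higher regularity open.

### New results

**Theorem A.** *For each row of the table, $M\times S^1$ carries a $C^\infty$ minimal foliation by hyperbolic surfaces with the stated generic leaf, in which every allowed surface is homeomorphic to continuum many leaves.*

*Moreover, let $N$ be the closed nonorientable surface of Euler characteristic $-2$. Then $N\times S^1$ carries such a foliation whose generic leaf is a plane and in which every open surface, orientable or not, is homeomorphic to continuum many leaves.*

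**Theorem B.** *In each of the five cases of Theorem A, any countable family of allowed surfaces occurs among the leaves of a real-analytic minimal foliation by hyperbolic surfaces, on the same manifold and with the same generic leaf.*

*Conversely, consider a real-analytic minimal foliation of a closed 3-manifold by orientable hyperbolic surfaces. If its generic leaf is a plane or a Cantor tree, then all but countably many leaves are homeomorphic to the generic leaf.*

A foliation of a closed manifold is a lamination, so the first row of Theorem A contains the main theorem of [AB]. Theorem A also removes both the countability and the regularity restrictions from the realization results of [GM1, GM2]. Each row allows uncountably many surfaces, so Theorem B shows that $C^\infty$ cannot be replaced by real-analytic in the first two rows.

### Method

We construct circle actions of a free group by successive small perturbations that create cycles in the orbit graphs. Perturbation along dense orbits is also used in [GM2], to control countably many orbits.

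The main new step is to create each cycle so that its holonomy is *infinitely tangent to the identity*. After a further small perturbation, a finite piece of an orbit graph can then be duplicated at nearby points, and the copies can be continued differently. Repeating this controls a Cantor set of orbits.

To make the generic leaf a plane, we keep one rotation number Diophantine throughout. We then extend the action to a surface group by twisting.

## 2. A game on graphs

Let $F=\langle a,b\rangle$ be the free group. Put $c=baba^{-1}$, and define $\omega:F\to\mathbb Z/2$ by $\omega(a)=1$, $\omega(b)=0$. Groups act on the left, and words are read from right to left.

A *labelled graph* is a directed graph with edges labelled $a$ or $b$, in which each vertex has at most one incoming and one outgoing edge of each label (compare [St]). Traversing an edge backwards reads the inverse letter. We write $wv$ for the end of the path from $v$ that reads $w$, when this path exists. A *port* is a pair $(v,s)$, with $s\in\{a^{\pm1},b^{\pm1}\}$, for which $sv$ is undefined.

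The *completion* $\widehat\Gamma$ of $\Gamma$ is the labelled graph without ports obtained by attaching an infinite tree at each port. The group $F$ acts on its vertices. If $\Gamma$ is connected and rooted, let $H(\Gamma)\le F$ be the stabilizer of the root. Then $\widehat\Gamma$ is the Schreier graph of $F/H(\Gamma)$. A reduced word lies in $H(\Gamma)$ exactly when it is read along a closed path in $\Gamma$ at the root.

A *position* is a finite connected rooted labelled graph with no cycle of $a$-edges. It has at least two ports. A player starts from a single vertex and repeatedly makes one of the following moves.

- **Pass:** do nothing.
- **Sprout** at a port: add an edge there, leading to a new vertex.
- **Join** two distinct ports with parity $\epsilon\in\mathbb Z/2$. An opponent then connects these ports by an arc whose interior vertices are new. The opponent may choose any arc such that the result is a position and the label $w$ of the arc satisfies $\omega(w)=\epsilon$.

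Each position admits finitely many moves. A *strategy* chooses the next move as a function of the previous play. An *outcome* of the strategy is the union of the positions in an infinite play that follows it.

Fix an irrational number $\beta$ and a Diophantine number $\alpha$. We represent orientation-preserving diffeomorphisms of $S^1=\mathbb R/\mathbb Z$ by lifts to $\mathbb R$, and write $\operatorname{rot}$ for the translation number. Each such $f$ defines an action $w\mapsto w_f$ of $F$ by
$$a_f(x)=x+\beta,\qquad b_f=f.$$
This action on $S^1$ is minimal.

A point $x\in S^1$ *realizes* a strategy if its stabilizer is $H(\Gamma)$ for some outcome $\Gamma$ of that strategy. A compact set $K\subset S^1$ is *sparse* if, for arbitrarily large $m$, no reduced word of length at most $m^2$ that contains $c^m$ as a subword fixes a point of $K$.

**Theorem C.**

1. *There are a $C^\infty$ diffeomorphism $f$ with $\operatorname{rot}(c_f)=\alpha$ and a sparse compact set $K$ such that every strategy is realized by continuum many points of $K$.*
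2. *Given a sequence of strategies, there are a real-analytic diffeomorphism $f$ with $\operatorname{rot}(c_f)=\alpha$ and points $x_i$ such that $x_i$ realizes the $i$-th strategy and $\{x_i\}$ is sparse.*

We prove this in Sections 3–5. Parity, sparseness and the rotation number are needed only for the application in Section 7.

## 3. Perturbation tools

We treat the two regularities together, using a function space $B$, a jet order $\kappa$ and a function $\sigma\in B$.

- **Smooth case:** $B=C^\infty(S^1,\mathbb R)$, $\kappa=\infty$, and $\sigma(x)=\exp(-1/\sin^2\pi x)$ with $\sigma(0)=0$.
- **Analytic case:** $B$ is the Banach space of real 1-periodic functions with a bounded holomorphic extension to $|\operatorname{Im}z|<1$. Here $\kappa=0$ and $\sigma(x)=\sin^2\pi x$.

Set
$$\mathcal D=\{f\in\mathrm{id}+B: f'>0\},\qquad \mathcal X=\{f\in\mathcal D:\operatorname{rot}(c_f)=\alpha\}.$$
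The space $\mathcal X$ is closed in an open subset of a complete metric space, so it is completely metrizable. It contains $x\mapsto x+\alpha/2$.

**Lemma 1 (restoring the rotation number).** *Let $f_n\to f$ in $\mathcal D$, with $f\in\mathcal X$. Let $\psi_n\to\psi$ in $B$, with $\psi\ge0$ and $\psi\not\equiv0$. Then there are $s_n\to0$ such that $f_n+s_n\psi_n\in\mathcal X$ for large $n$.*

*Proof.* Let $g=f+s\psi$ with $s>0$ small. The letter $b$ occurs only positively in $c$, so $c_g\ge c_f$, with strict inequality on a nonempty open set $U$.

By Denjoy's theorem there is a topological coordinate in which $c_f(x)=x+\alpha$. For some $q$, every $c_f$-orbit segment of length $q$ meets $U$. By monotonicity, $c_g^q(x)>x+q\alpha$ for all $x$. Compactness gives $\operatorname{rot}(c_g)>\alpha$.

Similarly, $\operatorname{rot}(c_g)<\alpha$ for small $s<0$. The lemma follows from continuity of $\operatorname{rot}$ and the intermediate value theorem. ∎

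**Lemma 2 (moving one value).** *Let $f\in\mathcal X$, let $Z\subset S^1$ be finite, and let $y\notin Z$. Suppose $y_n\to y$ and $z_n\to f(y)$. Then there are $f_n\to f$ in $\mathcal X$, with the same $\kappa$-jets as $f$ on $Z$, such that $f_n(y_n)=z_n$ for large $n$.*

*Proof.* Write $\psi_Z(x)=\prod_{z\in Z}\sigma(x-z)$. Take
$$f_n=f+\frac{z_n-f(y_n)}{\psi_Z(y_n)}\,\psi_Z+s_n\psi_{Z\cup\{y_n\}},$$
with $s_n$ given by Lemma 1. ∎

The next two lemmas concern the smooth case.

**Lemma 3 (cutting off a germ).** *Fix an open arc $I$, a point $y\in I$ and $r\ge1$. There is a constant $C$ such that, for every $\delta>0$, every smooth germ $\zeta$ at $y$ is the germ of a smooth function supported in $I$ with $C^r$-norm at most*
$$C\max_{0\le j\le r}|\zeta^{(j)}(y)|+\delta.$$

*Proof.* Write $\zeta=P+E$, where $P$ is the Taylor polynomial of degree $r$. Let $\chi$ be a bump function supported in $I$ and equal to $1$ near $y$. Let $\chi_\eta$ be $\chi$ shrunk about $y$ by the factor $\eta$. Since $E^{(j)}(x)=O(|x-y|^{r+1-j})$ for $j\le r$, we have $\|\chi_\eta E\|_{C^r}=O(\eta)$. Take $\chi P+\chi_\eta E$ with $\eta$ small. ∎

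Let $\mathcal J_r$ be the group of polynomials $\lambda_1t+\dots+\lambda_rt^r$ with $\lambda_1>0$, under truncated composition. It is a connected Lie group of dimension $r$. Let $D(f,z)\in\mathcal J_r$ be the $r$-jet at $0$ of $t\mapsto f(z+t)-f(z)$. Then
$$D(gf,z)=D(g,f(z))\,D(f,z),$$
and $D$ is trivial on rotations.

Call $f$ *rich* if, with $\varphi=1/f'$, the functions $\varphi',\dots,\varphi^{(r)}$ are linearly independent on every open arc, for every $r$.

**Lemma 4 (generating all jets).** *If $f$ is rich and $J$ is an open arc, then $\{D(f,z):z\in J\}$ generates $\mathcal J_r$.*

*Proof.* The velocity at $s=0$ of the curve $s\mapsto D(f,z)^{-1}D(f,z+s)$ is the $r$-jet of
$$t\longmapsto\frac{f'(z+t)-f'(z)}{f'(z+t)}=1-\frac{\varphi(z+t)}{\varphi(z)}.$$
This jet is $-\varphi(z)^{-1}\sum_{j=1}^r\varphi^{(j)}(z)\,t^j/j!$. By richness, there are $z_1,\dots,z_r\in J$ at which these velocities form a basis. The map
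$$(s_1,\dots,s_r)\longmapsto\prod_{i=1}^r D(f,z_i)^{-1}D(f,z_i+s_i)$$
is therefore a local diffeomorphism at $0$. So the generated subgroup is open, and it equals $\mathcal J_r$ by connectedness. ∎

## 4. Placing graphs in the circle

Let $\Gamma$ be a finite disjoint union of positions, and let $f\in\mathcal X$. A *placement* of $\Gamma$ for $f$ is a map $p$ from the vertices of $\Gamma$ to $S^1$ with the following properties.

- **(P1)** $p(sv)=s_f(p(v))$ for every letter $s$ such that $sv$ is defined.
- **(P2)** Vertices not connected by a path of $a$-edges are sent to different orbits of the rotation $a_f$.
- **(P3)** If a closed path at $v$ reads $w$, then $w_f$ has the same $\kappa$-jet at $p(v)$ as the identity of $S^1$.

By (P1) and (P2), $p$ is injective. In the analytic case (P3) follows from (P1).

Let $Z(p)$ be the set of images of initial vertices of $b$-edges. Then $p$ is also a placement for every $g\in\mathcal X$ with the same $\kappa$-jets as $f$ on $Z(p)$.

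The map $p$ extends uniquely to an $F$-equivariant map $\hat p_f$ on the vertices of $\widehat\Gamma$. We call $p$ *exact* for $f$ if $\hat p_f$ is injective. In that case, if $o$ is the root of a component $\Gamma_0$, the stabilizer of $p(o)$ is $H(\Gamma_0)$.

**Lemma 5 (removing unwanted relations).** *Let $p$ be a placement for $f$. There are $g\in\mathcal X$ arbitrarily close to $f$ for which $p$ is an exact placement. In the smooth case, $g$ can also be chosen rich.*

*Proof.* Let $\mathcal Y\subset\mathcal X$ consist of the maps with the same $\kappa$-jets as $f$ on $Z(p)$. It is closed, hence a Baire space. We show that both properties are residual in $\mathcal Y$.

The $a$-edges of $\widehat\Gamma$ form disjoint bi-infinite lines, which we call $a$-lines. Let $\Delta_0$ be the union of $\Gamma$ and the $a$-lines that meet it. A reduced path that leaves $\Gamma$ never returns, so each of these lines meets $\Gamma$ in a connected set. By (P2), $\hat p_g$ is injective on $\Delta_0$ for every $g\in\mathcal Y$.

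Exhaust $\widehat\Gamma$ by subgraphs $\Delta_0\subset\Delta_1\subset\cdots$, where $\Delta_j$ is obtained by adding one $b$-edge $e_j$ at a port of $\Delta_{j-1}$, together with the $a$-line through its new endpoint. The set $\mathcal Y_j$ of those $g\in\mathcal Y$ for which $\hat p_g$ is injective on $\Delta_j$ is a $G_\delta$. We prove by induction that it is dense.

Let $g\in\mathcal Y_{j-1}$. Let $Z'$ be the image under $\hat p_g$ of the initial vertices of the finitely many $b$-edges of $\Delta_{j-1}$. Let $y$ be the image of the initial vertex of $e_j$.

We claim that $y\notin Z'$. Otherwise some $b$-edge of $\Delta_{j-1}$ would, like $e_j$, have its endpoints mapped to $y$ and $g(y)$. By injectivity on $\Delta_{j-1}$, it would have the same initial vertex or the same terminal vertex as $e_j$, which is impossible.

Apply Lemma 2 with the set $Z'$, taking $y_n=y$ or $z_n=g(y)$ according to the direction of $e_j$. This moves the image of the new endpoint of $e_j$ off the countable set $\hat p_g(\Delta_{j-1})$, while leaving $\hat p_g$ unchanged on $\Delta_{j-1}$. That set is invariant under the rotation $a_g$, so the perturbed maps lie in $\mathcal Y_j$. Hence exactness is residual.

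For richness, fix $r$ and an arc $J$ with rational endpoints. Linear independence on $J$ is an open condition. If it fails for $g$, then $1/g'$ solves a nontrivial linear differential equation with constant coefficients on $J$, so $g$ is analytic on $J$.

In that case choose three disjoint subarcs of $J\setminus Z(p)$. Add a small nonzero bump in the first, and restore the rotation number by Lemma 1 with $\psi$ supported in the second. The result agrees with $g$ on the third subarc but not on all of $J$. It is therefore not analytic on $J$, and so it satisfies the independence condition. Thus each of these countably many open conditions is dense. ∎

**Lemma 6 (making a move).** *Let $p$ be a placement of $\Gamma$ for $f$, and choose a move in one component of $\Gamma$. Every neighbourhood of $f$ in $\mathcal X$ contains a map $g$ for which $p$ extends to a placement of some graph resulting from this move.*

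*Proof.* By Lemma 5 we may assume that $p$ is exact and, in the smooth case, that $f$ is rich. Then $\hat p_f$ restricts to an exact placement of any finite subgraph of $\widehat\Gamma$ obtained from $\Gamma$ by sprouts. This deals with passes and sprouts.

For a join, sprout once or twice beyond each of the two ports. This reduces the problem to joining ports of the form $(u,b)$ and $(v,a)$, with a prescribed parity. Put $y=p(u)$, so that $y\notin Z(p)$. Let $h$ be the label of a path in $\Gamma$ from $u$ to $v$.

Consider a word
$$w=a^{n_l}b^{e_l}a^{n_{l-1}}\cdots b^{e_1}a^{n_0},\qquad n_i>0,\quad e_i=\pm1.$$
The path from $v$ that reads $w$ is embedded in the tree attached at $(v,a)$. Add this path to $\Gamma$, and add a $b$-edge from $u$ to $wv$. This is a legal reply to the join with parity $\omega(w)$.

Place the new vertices by $\hat p_f$. Then (P2) holds. The fundamental group of the enlarged component is generated by the old loops and one loop reading $b^{-1}wh$. It therefore suffices to find $w$ of the right parity and $g\in\mathcal X$ near $f$ such that:

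1. $g$ has the same $\kappa$-jet at $y$ as $(wh)_f$;
2. $g$ has the same $\kappa$-jets as $f$ at the images of the initial vertices of all the other $b$-edges.

*Analytic case.* Take $w=a^{n_0}$. Since $2\beta$ is irrational, we can choose $n_0>0$ of the right parity with $p(v)+n_0\beta$ arbitrarily close to $f(y)$. Apply Lemma 2.

*Smooth case.* Choose pairwise disjoint open arcs $I,I',J$ that miss $Z(p)$, with $y\in I$. Fix $r$. By Lemma 4 we can write, in $\mathcal J_r$,
$$D(f,y)\,D(h_f,y)^{-1}=D(f,z_l)^{e_l}\cdots D(f,z_1)^{e_1},\qquad z_i\in J.$$
Use these signs $e_i$ in $w$. Forward orbits of $a_f$ are dense. So we can choose $n_0,\dots,n_{l-1}$ successively so that the initial vertex of the $i$-th $b$-edge of the path is placed in $J$, as close as we like to $z_i$. Here "initial" refers to the direction of the edge: when $e_i=-1$, we aim the preceding rotation at $f(z_i)$. Finally choose $n_l$ so that the parity is right and $w_f(p(v))$ is as close as we like to $f(y)$.

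By the chain rule, the $r$-jet of $(wh)_f$ at $y$ is then as close as we like to that of $f$. Lemma 3 gives a function $\zeta_r$ supported in $I$, with $\|\zeta_r\|_{C^r}<1/r$, such that $f+\zeta_r=(wh)_f$ near $y$ as circle maps. The word $w$ depends on $r$, but the three arcs do not.

As $r\to\infty$, we have $f+\zeta_r\to f$ in $C^\infty$. Lemma 1, with a fixed $\psi$ supported in $I'$, turns these maps into maps $g_r\in\mathcal X$ that converge to $f$. They satisfy (1). They agree with $f$ on $J$ and near $Z(p)$, so they also satisfy (2). ∎

**Lemma 7 (duplication; smooth case).** *Let $p$ be a placement of $\Gamma$ for $f$. Let $\Gamma'$ be a finite disjoint union of copies of components of $\Gamma$, with natural map $\pi:\Gamma'\to\Gamma$. Then there are $g\in\mathcal X$ and a placement $p'$ of $\Gamma'$ for $g$, with $(g,p')$ arbitrarily close to $(f,p\circ\pi)$.*

*Proof.* Choose a maximal forest in $\Gamma$ that contains all the $a$-edges. For each remaining edge $u\to bu$, let $h$ be the label of the forest path from $u$ to $bu$. By (P3), $h_f$ and $f$ have the same infinite jet at $p(u)$.

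Apply Lemma 3 with $r\to\infty$, and then Lemma 1 with $\psi$ supported away from $Z(p)$. This gives an arbitrarily small perturbation in $\mathcal X$ after which $f=h_f$ near each such $p(u)$, while the germs along forest edges are unchanged. We may thus assume that every closed path in $\Gamma$ has the identity *germ*.

Let $o$ be the root of a component. For each vertex $v$ of that component, let $h_v$ be the label of the forest path from $o$ to $v$. For every $x$ close enough to $p(o)$, the map $v\mapsto(h_v)_f(x)$ satisfies (P1) and (P3). Using a different $x$ for each copy, we obtain an injective map $q$ on the vertices of $\Gamma'$ that satisfies (P1) and (P3) and is close to $p\circ\pi$.

It remains to arrange (P2). Rotation orbits are countable, so there are maps $q_n\to q$ that satisfy (P2) and for which $q_n-q$ is constant along $a$-edges. Choose diffeomorphisms $\theta_n\to\mathrm{id}$ in $C^\infty$ such that $\theta_n$ is the translation by $q_n(v)-q(v)$ near each $q(v)$.

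Conjugation by $\theta_n$ takes the rotation germ along each $a$-edge to a germ of the same rotation. Hence $q_n$ satisfies (P1)–(P3) for $\theta_nf\theta_n^{-1}$. Finally, apply Lemma 1 with $\psi$ supported away from the image of $q$. ∎

## 5. Proof of Theorem C

Fix a complete metric on $\mathcal X$. We construct finite sets $\mathcal N_n$ of *nodes*. Each node $\nu$ records a finite play that ends in a position $\Gamma_\nu$. We also construct $f_n\in\mathcal X$ and an exact placement of $\bigsqcup_{\nu\in\mathcal N_n}\Gamma_\nu$ for $f_n$. Let $x_\nu$ be the image of the root of $\Gamma_\nu$.

Start with one node carrying a single vertex, and use Lemma 5 to obtain $f_0$.

Given level $n$, choose $m_n\ge n$ at least as large as the number of vertices of every $\Gamma_\nu$ at that level. By exactness and continuity, there are a closed neighbourhood $V_n$ of $f_n$ and pairwise disjoint closed arcs $I_\nu$, with $x_\nu\in\operatorname{int}I_\nu$, such that
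$$w_g(x)\ne x\quad\text{for all } g\in V_n,\ x\in I_\nu,\ w\notin H(\Gamma_\nu)\text{ with }|w|\le m_n^2.\tag{†}$$
Choose these sets with diameter less than $2^{-n}$. Also require that $V_n\subset V_{n-1}$ and that each $I_\nu$ lies in the arc of its parent, if it has one.

We pass to level $n+1$ as follows.

- *Smooth case.* Give each node two children for every possible move. Use Lemma 7 to make a copy of its position for each child. Then use Lemma 6 to carry out the moves one at a time.
- *Analytic case.* Give each node one child, by applying Lemma 6 to the move prescribed by its strategy. Add a new node for the next strategy in the sequence. It carries a single vertex, placed outside the rotation orbits already used.

In both cases, finish by applying Lemma 5. These finitely many perturbations can be made so small that $f_{n+1}\in\operatorname{int}V_n$ and the root of each child lies in the interior of its parent's arc. So the induction continues.

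The maps $f_n$ converge to some $f\in\bigcap_nV_n\subset\mathcal X$. Each infinite branch $\xi=(\nu_n)$ determines a point and a graph,
$$x_\xi=\lim_n x_{\nu_n}\in\bigcap_n I_{\nu_n},\qquad \Gamma_\xi=\bigcup_n\Gamma_{\nu_n}.$$
If $w\in H(\Gamma_\xi)$, then $w_{f_n}$ fixes $x_{\nu_n}$ for all large $n$, so $w_f$ fixes $x_\xi$. If $w\notin H(\Gamma_\xi)$, then (†) shows that $w_f$ does not fix $x_\xi$. The stabilizer of $x_\xi$ is therefore $H(\Gamma_\xi)$.

In the analytic case, there is one branch following each of the given strategies. In the smooth case, every strategy is followed by continuum many branches, because every move was used twice. Distinct branches give distinct points, and these points form the compact set
$$K=\bigcap_n\bigcup_{\nu\in\mathcal N_n}I_\nu.$$

It remains to prove sparseness. Suppose that a reduced word $w$ of length at most $m_n^2$ contains $c^{m_n}$ and fixes $x_\xi$. By (†), $w\in H(\Gamma_{\nu_n})$. So $c^{m_n}$ can be read in $\Gamma_{\nu_n}$ from some vertex $v$. Two of the $m_n+1$ vertices $v,cv,\dots,c^{m_n}v$ must coincide. Then $c_{f_n}$ has a periodic point on $S^1$, contradicting the irrationality of $\alpha$. ∎

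## 6. Generic leaf a Cantor tree

We use the following standard facts. Let $M$ be a closed hyperbolic surface. An action of $\pi_1M$ on $S^1$ has a *suspension*, which is a foliation of a circle bundle over $M$ with the same regularity as the action.

- The leaf through a point $x$ of the fibre is the cover of $M$ associated with the stabilizer of $x$. It carries the lifted hyperbolic metric and meets the fibre in a countable set.
- The foliation is minimal if the action is minimal.
- If the action lifts to an orientation-preserving action on $\mathbb R$, the oriented circle bundle has a section. It is then diffeomorphic to $M\times S^1$. All our actions lift in this way.

Also, if a countable group acts minimally on $S^1$ and one point has trivial stabilizer, then the points with trivial stabilizer form a dense $G_\delta$. In Theorem C such a point is provided by the strategy "always pass". In the analytic case we always include this strategy in the list.

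Write $\Sigma_2$ as a four-holed sphere $P$ with its boundary circles glued in pairs. The dual graph gives a surjection $\pi_1\Sigma_2\to F$. Let $\pi_1\Sigma_2$ act through an action given by Theorem C.

As in [AB, §3], the leaf through a point with $F$-stabilizer $H(\Gamma)$ consists of one copy of $P$ for each vertex of $\widehat\Gamma$, glued according to the edges. Its genus is the first Betti number of $\widehat\Gamma$, and its ends are those of $\widehat\Gamma$. An end is nonplanar exactly when every neighbourhood of it in $\widehat\Gamma$ contains a cycle. In particular, the generic leaf is a Cantor tree.

The first row of Theorems A and B now follows from Theorem C and the next lemma.

**Lemma 8.** *For every orientable open surface $S$ satisfying $(\ast)$, there is a strategy all of whose outcomes give a leaf homeomorphic to $S$.*

*Proof.* Let $E$ be the end space of $S$, with a compatible metric, and let $E_0$ be the closed set of nonplanar ends. An orientable open surface is determined by its genus and the pair $(E,E_0)$ [Ri].

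If $S$ has finite genus $j$, then $E_0=\emptyset$, and $E$ is a Cantor set by $(\ast)$. Make $j$ joins and then pass forever. The outcome is a finite graph with Betti number $j$ and at least one port. Its completion has the required invariants.

Now suppose $E_0\neq\emptyset$. We construct positions $\Gamma_n$ and finite clopen partitions $\mathcal P_n$ of $E$. We colour the ports of $\Gamma_n$ by the pieces of $\mathcal P_n$, so that every piece is used and each piece disjoint from $E_0$ is used exactly once.

Start with a single vertex and $\mathcal P_0=\{E\}$. To pass from $n$ to $n+1$, do the following for each $U\in\mathcal P_n$.

1. Sprout at every port of colour $U$. Each new vertex has three ports. Use joins to connect these vertices in a chain.
2. If $U$ meets $E_0$, join two remaining ports of the first new vertex. This creates a cycle.
3. Let $Q_{n,U}$ be the connected graph spanned by all the vertices just added. It still has a port. Choose a clopen partition of $U$ with mesh less than $2^{-n}$. Enlarge $Q_{n,U}$ by sprouts until it has at least as many ports as this partition has pieces.
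4. If $U$ meets $E_0$, assign one port to each piece, and give all surplus ports to a piece that meets $E_0$. Otherwise $U$ is a Cantor set by $(\ast)$. In that case refine the partition until the two numbers agree, and assign the ports bijectively.

The outcome has no ports, so it is its own completion. Outside $\Gamma_0$, it consists of the finite connected graphs $Q_{n,U}$ and edges between them. These edges connect $Q_{n,U}$ to $Q_{n+1,U'}$ exactly when $U'\subset U$.

Hence the components of the complement of $\Gamma_n$ correspond to the pieces of $\mathcal P_n$, compatibly with inclusion. The component for $U$ contains a cycle if $U$ meets $E_0$. Otherwise it is a tree, since it is built from trees attached successively by single edges. So the end pair is $(E,E_0)$, and the genus is infinite. ∎

## 7. Generic leaf a plane

Let $T$ be a Klein bottle with an open disc removed. Identify $\pi_1T$ with $F$ so that the boundary represents $c$ and the orientation character is $\omega$. The double of $T$ is $N$, and
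$$G=\pi_1N=F*_{c=\bar c}\bar F,$$
where $\bar F$ is a second copy of $F$.

### 7.1. Extending the action without enlarging stabilizers

Let $f$ be given by Theorem C. The Herman–Yoccoz theorem [He, Yo] states that an orientation-preserving $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$-conjugate to a rotation. The conjugacy is real-analytic if the diffeomorphism is.

Thus $c_f=\tau_\alpha$, where $\tau_t(x)=\theta(\theta^{-1}(x)+t)$ for a diffeomorphism $\theta$ of the same regularity as $f$. Since $\tau_t$ commutes with $c_f$, the formulas
$$\rho_t(w)=w_f,\qquad \rho_t(\bar w)=\tau_t\,w_f\,\tau_t^{-1}\qquad(w\in F)$$
define an action of $G$ on $\mathbb R$, and a minimal action on $S^1$. They depend only on $t$ modulo $1$.

The next proof adapts Baumslag's cancellation argument [Ba] and its use with twists in [BGSS].

**Lemma 9.** *Let $K$ be a sparse compact set for $f$. For a residual set of $t\in S^1$, no element of $G\setminus F$ fixes a point of $K$ under $\rho_t$.*

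*Proof.* Fix $\gamma\in G\setminus F$. The set $O_\gamma$ of those $t$ for which $\rho_t(\gamma)$ has no fixed point in $K$ is open. It suffices to show that it is dense.

Write $\gamma=u_0\bar v_1u_1\cdots\bar v_lu_l$, where $l\ge1$, the $u_i$ and $v_i$ lie in $F$, and none of $v_1,\dots,v_l,u_1,\dots,u_{l-1}$ lies in $\langle c\rangle$. Then $\rho_{n\alpha}(\gamma)=(w_n)_f$, where
$$w_n=u_0\,c^nv_1c^{-n}\,u_1\cdots c^nv_lc^{-n}\,u_l.$$

The word $c$ is cyclically reduced and is not a proper power. So for $v\notin\langle c\rangle$, the axis of $c$ in the Cayley tree meets its translate by $v$ in a bounded set. The cancellation in $c^{\pm n}vc^{\mp n}$ is therefore bounded independently of $n$. It follows that there is an integer $C$ such that, for $n\ge C$, the reduced form of $w_n$ has length at most $Cn$ and contains $c^{n-C}$.

Take $m$ as in the definition of sparseness. Then $n\alpha\in O_\gamma$ whenever $m+C\le n\le m^2/C$. So $O_\gamma$ contains arbitrarily long orbit segments of an irrational rotation, and is dense. ∎

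Choose $t$ as in Lemma 9 for the set $K$ in the smooth case, or simultaneously for all the sets $\{x_i\}$ in the analytic case. At these points the stabilizer in $G$ equals the stabilizer in $F$.

One of these stabilizers is trivial. The suspension of $\rho_t$ is therefore a minimal foliation of $N\times S^1$ whose generic leaf is a plane.

### 7.2. Identifying the leaves

A *$d$-gon*, for $d\ge1$, is a closed disc with $d$ boundary points removed. Its *sides* are its $d$ boundary arcs. Deleting some but not all sides of a polygon gives a polygon, up to homeomorphism. A surface obtained by gluing sides in pairs depends only on the pairing and on the direction of each gluing.

The surface $T$ is a disc with two bands, of which the $a$-band is twisted. Cutting across the bands presents $\operatorname{int}T$ as a 4-gon whose sides, indexed by $a^{\pm1},b^{\pm1}$, are glued in pairs.

For a connected labelled graph $\Gamma$, form a surface $R(\Gamma)$ as follows. Take one copy of this 4-gon for each vertex, glue according to the edges, and delete the sides that correspond to ports.

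**Lemma 10.** *The cover of $N$ associated with $H(\Gamma)\le F\le G$ is homeomorphic to $R(\Gamma)$.*

*Proof.* Give $N$ a hyperbolic metric in which $\partial T$ is geodesic. The cover associated with $F$ is $T$ with a funnel attached, so it can be identified with $\operatorname{int}T$. The cover associated with $H(\Gamma)$ is then $R(\widehat\Gamma)$.

This surface is obtained from $R(\Gamma)$ by restoring the deleted sides and attaching a full tree of 4-gons to each. Each such tree is a closed half-plane, as one sees from the tiling of the hyperbolic plane by regular ideal quadrilaterals. So we have attached an external open collar to a surface with boundary whose interior is $R(\Gamma)$. The result is homeomorphic to that interior. ∎

**Lemma 11.** *For every open surface $S$, orientable or not, there is a strategy all of whose outcomes $\Gamma$ satisfy $R(\Gamma)\cong S$.*

*Proof.* We first decompose $S$ into polygons, by a version of Whitehead's spine argument [Wh].

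Triangulate $S$, and choose a maximal family of pairwise disjoint infinite rays in the 1-skeleton. By König's lemma the family is nonempty, and the components left after deleting its vertices are finite. Choose a spanning tree in each such component, and attach it to one of the rays by a single edge. This gives a forest $\Phi$ that contains every vertex and whose components are one-ended trees.

The regular neighbourhoods of these trees form a locally finite disjoint family. The neighbourhood $W$ of a tree $\Upsilon$ is a one-way infinite chain of discs, with consecutive discs meeting in a boundary arc. So $W$ is a closed half-plane. The set $W\setminus\Upsilon\cong\partial W\times[0,1)$ is a closed half-plane with the same boundary. Hence $S\setminus\Phi\cong S$.

The triangles decompose $S\setminus\Phi$ into polygons with one, two or three sides. Their dual graph is connected. Enumerate its edges so that every initial segment is connected.

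We now represent each polygon by a vertex in the game, starting with the root. When a vertex is created for a $d$-gon, identify that polygon with the 4-gon of the vertex, with $4-d$ sides deleted. This assigns a port to each side that is not yet glued. Treat the dual edges in order.

- If the edge leads to a polygon not yet represented, sprout at the assigned port. Choose the identification for the new polygon so that it respects the gluing along this side.
- If both polygons are already represented, join the two assigned ports. The interior vertices of the opponent's arc will never be used again. In $R(\Gamma)$ they contribute a chain of 2-gons, which is a strip. Up to homeomorphism, this strip simply glues the two sides together. Since $\omega$ is the orientation character, the two parities give the two directions of gluing. Request the one that occurs in $S\setminus\Phi$.

For every outcome, $R(\Gamma)$ is therefore homeomorphic to $S\setminus\Phi$, and hence to $S$. ∎

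Theorem C and Lemmas 9–11 prove the statements about $N\times S^1$ in Theorems A and B.

For the second row of the table, restrict the action to the index-two subgroup $G^+$ corresponding to the orientation cover $\Sigma_3\to N$. This subgroup contains $a^2$, so it still acts minimally. The stabilizer corresponding to an orientable leaf is already contained in $G^+$, so that leaf is unchanged. The generic leaf is still a plane. This proves the second row of both theorems.

## 8. Handles, and the analytic obstruction

**The last two rows.** We add handles as in [AB]. Take one of the actions of $\pi_1M$ constructed for the first two rows. Compose it with the surjection $\pi_1(M\#\Sigma_1)\to\pi_1M$ that collapses the new handle. The resulting action is minimal and has the same regularity.

Each leaf acquires a handle at every lift of a fixed disc in $M$. These lifts are locally finite and come within bounded distance of every point of the leaf. So the end space is unchanged and every end becomes nonplanar.

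By the classification of surfaces, a leaf with no planar end keeps its homeomorphism type. A Cantor tree becomes a Cantor tree with handles, and a plane becomes a Loch Ness monster. Every orientable open surface with no planar end is allowed in both of the first two rows. This gives the third row on $\Sigma_3\times S^1$ and the fourth on $\Sigma_4\times S^1$. Theorem A and the first part of Theorem B are proved.

**The converse in Theorem B.** In a finite analytic foliated atlas, every holonomy germ is a germ of one of countably many analytic maps between intervals. A nontrivial analytic germ that fixes a point has an isolated fixed point there. So only countably many leaves have nontrivial holonomy.

Let $L$ be a leaf with trivial holonomy. By local Reeb stability, every compact connected subsurface of $L$ lifts homeomorphically to all nearby leaves, and in particular to a generic leaf.

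If the generic leaf is a Cantor tree, it follows that $L$ has genus zero. Since $L$ satisfies $(\ast)$ by [AB], it has no isolated end. So $L$ is a Cantor tree.

If the generic leaf is a plane, every loop in $L$ is freely homotopic in the 3-manifold to a loop in a plane leaf. It is therefore null-homotopic in the 3-manifold. By Novikov's theorem [No], a smooth codimension-one foliation of a closed 3-manifold without compact leaves has $\pi_1$-injective leaves. So $L$ is simply connected, and is a plane. ∎
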